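\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bL}{\boldsymbol{\Lambda}}
\newcommand{\bO}{\boldsymbol{\Omega}}
\newcommand{\bSi}{\boldsymbol{\Sigma}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

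\title{Fundamental Limits of Distance Estimation Between Undersampled Covariance Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines when a distance between two $M\times M$ covariance matrices can be estimated from Gaussian samples whose sizes $N_1,N_2$ are proportional to $M$ and may both be smaller than $M$. We consider all continuous linear statistics of the generalized eigenvalues of the pair, which are assumed to lie in a fixed compact interval. These include the affine-invariant Riemannian distance and the Kullback--Leibler, Jeffreys and Bhattacharyya divergences. Let $\gamma$ be the limit of $(N_1+N_2)/M$ and let $\kappa$ bound the condition number. We prove that consistent estimation is possible if and only if $\gamma\geq1$ or $\kappa=o(\log^2M)$. For $\gamma<1$, the minimax Wasserstein error for the generalized spectrum has order $\min\{1,\sqrt\kappa/\log M\}$. When $\kappa\gg\log^2M$, we obtain the exact limit of the minimax risk of every such distance, and show that it is attained by discarding coordinates. Nearly the same thresholds govern the log-Euclidean distance. Finally, we find the sharp condition under which sample covariance matrices of arbitrary conditioning can be clustered. It depends on the inertia of the difference between the true covariances.
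\end{abstract}

\begin{IEEEkeywords}
Covariance matrix distance, minimax estimation, undersampled regime, random matrix theory, clustering.
\end{IEEEkeywords}

\section{Introduction}

Many tasks in signal processing and machine learning compare data sets through their second order statistics. Examples include the classification of EEG recordings \cite{barachant}, the analysis of diffusion tensor images \cite{dryden} and the grouping of users in multi-antenna systems. Each data set is summarized by a covariance matrix, and decisions are based on distances between these matrices. The preferred distances, such as the affine-invariant Riemannian metric, the log-Euclidean metric and Jeffreys divergence, measure relative changes of power. A weak direction thus counts as much as a strong one, which is valuable when the matrices are badly conditioned.

In practice only sample covariance matrices (SCMs) are available, and the sample sizes $N_1,N_2$ are often below the dimension $M$. Pereira, Mestre and Gregoratti \cite{pmg} obtained deterministic equivalents and a central limit theorem for distances between SCMs in this regime, and used them to predict the performance of clustering. They work with distances between SCMs because consistent estimators of the true distances are generally unavailable in the undersampled case. They also find that none of the metrics they test is best in all scenarios. This leaves two basic questions. How much do undersampled data reveal about the true distance? When can they be clustered by any method at all?

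Existing answers are partial. The estimators of \cite{couillet} require $N_1>M$, and also $N_2>M$ for the logarithmic functions behind most distances. The case $N_1<M$ is left open there. The estimators of \cite{pmg2} likewise need oversampling for the Jeffreys and log-Euclidean distances. Polynomial approximation was proposed in \cite{tiomoko} as a way around this restriction. The spectrum of a single covariance matrix of bounded norm can be estimated even when undersampled \cite{elkaroui,kong}, and the moment method of \cite{kong} extends to distances when the condition number is fixed. On the negative side, the unnormalized log-determinant is not consistently estimable from fewer than $M$ observations \cite{clz}. Tests of equality that only need $N_1+N_2>M$ appear in \cite{zhang}, and optimal rates for the Gaussian Wasserstein distance to a known reference appear in \cite{fid}. To our knowledge, no previous work identifies the boundary of consistent estimation for the relative distances above, or the best accuracy beyond that boundary.

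Our contributions are as follows. We show that the boundary is set by the \emph{pooled} sample size and by the condition number $\kappa$. If $N_1+N_2\geq(1-o(1))M$, consistent estimation is possible for any $\kappa$, even when both SCMs are singular. Otherwise it is possible exactly when $\kappa=o(\log^2M)$. We give the corresponding rates, with matching lower bounds in the undersampled case. For $\kappa\gg\log^2M$ we compute the minimax risk including its constant, and find that polylogarithmic conditioning is already as harmful as arbitrary conditioning. We then treat the log-Euclidean distance and derive the sharp threshold for clustering.

Several ingredients have precedents. Lower bounds by moment matching go back to \cite{lns,cailow}. They have been used for matrix spectra in query models, where a factor $\sqrt\kappa$ also arises \cite{chewi}, and in quantum estimation \cite{fanizza}. Risk is expressed through a modulus of continuity in \cite{donoho}. Triangular transformations are classical in invariant testing \cite{lehmann}, and dimension reduction before testing is used in \cite{lopes}. Whitening by a pilot sample followed by unbiased estimation from batches is used in \cite{fid}. Fitting a spectrum by convex programming is due to \cite{elkaroui}, and our use of characteristic polynomials is related to the finite $S$-transform \cite{arizmendi}. The main new device is Proposition~\ref{prop:hide}. It conceals a prescribed, generally non-commuting, part of the pair of covariances at the price of a polylogarithmic condition number.

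\section{Statistical Model and Estimation Risk}

We observe two independent matrices $\bY_j\in\F^{M\times N_j}$, $j\in\{1,2\}$, where $\F$ is $\mathbb R$ or $\mathbb C$. Complex Gaussian variables are always circular, and a \emph{standard} Gaussian array has i.i.d.\ entries of zero mean and unit variance. We make the following assumptions.

\noindent\textbf{(As1)} The columns of $\bY_j$ are i.i.d.\ Gaussian with zero mean and positive definite covariance $\bR_j$.

\noindent\textbf{(As2)} $a\bR_1\preceq\bR_2\preceq b\bR_1$ for known constants $0<a<1<b$.

\noindent\textbf{(As3)} $N_j/M\to\gamma_j\in(0,\infty)$. We write $n=N_1+N_2$ and $\gamma=\gamma_1+\gamma_2$.

\noindent\textbf{(As4)} $\kappa^{-1}\bI\preceq\bR_1\preceq\bI$, where $\kappa=\kappa(M)\in[1,\infty]$. The value $\kappa=\infty$ means that this assumption is dropped.

Assumption \textbf{(As2)} keeps the distances bounded. It restricts neither the conditioning nor the eigenvectors of $\bR_1$, and the two matrices need not commute.

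Let $\nu_M$ be the empirical distribution of the eigenvalues of $\bR_1^{-1}\bR_2$. For a continuous function $f$ on $[a,b]$ we consider
\[
d_M(f)=\int f\,d\nu_M=\frac1M\tr f\big(\bR_1^{-1/2}\bR_2\bR_1^{-1/2}\big).
\]
The choice $f(\lambda)=\log^2\lambda$ gives the squared Riemannian distance. The functions
\[
\frac{\lambda-1-\log\lambda}{2},\qquad \frac{\lambda+\lambda^{-1}}{2}-1,\qquad \frac12\log\frac{1+\lambda}{2\sqrt\lambda}
\]
give the Kullback--Leibler, Jeffreys and Bhattacharyya divergences, up to normalization.

Write $F_\nu$ for the distribution function of $\nu$. The Wasserstein distance $W_1(\nu,\nu')=\int|F_\nu-F_{\nu'}|$ is also the supremum of $\int f\,d(\nu-\nu')$ over $1$-Lipschitz $f$. We study the minimax risks
\[
\mathcal R_M(f)=\inf_{\hat d}\ \sup_{\bR_1,\bR_2}\E\big|\hat d-d_M(f)\big|,\qquad
\mathcal W_M=\inf_{\hat\nu}\ \sup_{\bR_1,\bR_2}\E\,W_1(\hat\nu,\nu_M).
\]
The infima run over all estimators, and the suprema over all pairs allowed by \textbf{(As2)} and \textbf{(As4)}. Both risks are nondecreasing in $\kappa$, and $\mathcal W_M\geq\mathcal R_M(f)$ for $1$-Lipschitz $f$. A quantity is \emph{consistently estimable} if its minimax risk tends to zero.

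The symbols $c,C$ denote positive constants that may change from line to line. They may depend on fixed parameters such as $a,b,\gamma_j,f$, but never on $M$, $\kappa$ or the covariances. Throughout, $M$ is sufficiently large.

\section{Asymptotic Behavior of the Minimax Risk}

For $\delta\in[0,1]$ define
\[
\omega_f(\delta)=\sup\Big\{\int f\,d(\nu-\nu'):\ \|F_\nu-F_{\nu'}\|_\infty\leq\delta\Big\},
\]
where $\nu,\nu'$ are probability measures on $[a,b]$. This function is concave and nondecreasing. For Lipschitz $f$ it is $O(\delta)$, and hence continuous on $[0,1]$. By uniform approximation, it is continuous for every continuous $f$, with $\omega_f(0)=0$.

\begin{theorem}\label{th:exact}
Assume \textbf{(As1)}--\textbf{(As4)} and $\kappa/\log^2M\to\infty$, the value $\kappa=\infty$ being allowed. Then, for every continuous $f$,
\[
\mathcal R_M(f)\to\frac12\,\omega_f\big((1-\gamma)_+\big),\qquad
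\mathcal W_M\to\frac{b-a}{2}\,(1-\gamma)_+ .
\]
\end{theorem}

In other words, the data confine the distribution function of the generalized eigenvalues to a band of height $(1-\gamma)_+$, and in the worst case they do no more. The next result describes the dependence on $\kappa$. We call $f$ \emph{analytic} if it extends holomorphically to a neighborhood of $[a,b]$.

\begin{theorem}\label{th:rates}
Assume \textbf{(As1)}--\textbf{(As4)}.
\begin{enumerate}
\item If $\gamma>1$, then for every $\kappa$ we have $\mathcal W_M\leq C/\log M$, and $\mathcal R_M(f)\leq CM^{-c}$ for analytic $f$.
\item If $\gamma<1$, there is a constant $\kappa_0$ such that, for all $\kappa\geq\kappa_0$,
\begin{gather}
c\min\Big\{1,\frac{\sqrt\kappa}{\log M}\Big\}\leq\mathcal W_M\leq C\min\Big\{1,\frac{\sqrt\kappa}{\log M}\Big\},\label{eq:W}\\
cM^{-C/\sqrt\kappa}\leq\mathcal R_M(f)\leq CM^{-c/\sqrt\kappa}.\label{eq:R}
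\end{gather}
In (\ref{eq:R}), the lower bound holds for every nonconstant continuous $f$ and the upper bound for every analytic $f$. The upper bounds also hold for $\kappa<\kappa_0$.
\end{enumerate}
\end{theorem}

The upper bounds of both theorems are proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}.

\begin{corollary}\label{cor:iff}
For any nonconstant continuous $f$, the quantity $d_M(f)$ is consistently estimable if and only if $\gamma\geq1$ or $\kappa=o(\log^2M)$.
\end{corollary}

\begin{IEEEproof}
For $\gamma\geq1$, apply Theorem~\ref{th:exact} with $\kappa=\infty$. For $\gamma<1$ and $\kappa=o(\log^2M)$, use (\ref{eq:W}) and approximate $f$ uniformly by Lipschitz functions. In the remaining case $\kappa\geq c\log^2M$ along a subsequence, and there (\ref{eq:R}) keeps the risk away from zero.
\end{IEEEproof}

\subsection{Riemannian, Jeffreys and Bhattacharyya distances}

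Take $a=1/b$. Each of these three functions $f$ vanishes at $1$, is monotone on either side of $1$, and satisfies $f(a)=f(b)$. For $0<t<f(b)$, the set $\{f>t\}$ consists of two intervals attached to the endpoints. Its mass therefore changes by at most $\min\{2\delta,1\}$ when $F_\nu$ changes by at most $\delta$. Equality is obtained by moving mass $\min\{\delta,1/2\}$ from $1$ to each endpoint. Thus $\omega_f(\delta)=f(b)\min\{2\delta,1\}$, and for $\kappa\gg\log^2M$,
\[
\mathcal R_M(f)\to f(b)\times
\begin{cases}
1/2,&\gamma\leq1/2,\\
1-\gamma,&1/2\leq\gamma\leq1,\\
0,&\gamma\geq1.
\end{cases}
\]
There are two transitions. Until the pooled sample size reaches $M/2$, ignoring the data is asymptotically minimax. The risk then falls linearly and vanishes when the pooled size reaches $M$.

\begin{remark}
For $n\leq M$, invertible matrices act transitively on the full-rank data matrices $[\bY_1,\bY_2]$, so an affine-invariant estimator is almost surely constant. For $1/2<\gamma<1$, an optimal estimator of these invariant distances must therefore break the invariance.
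\end{remark}

\subsection{Log-Euclidean distance}

The quantity $d_M^{LE}=M^{-1}\|\log\bR_1-\log\bR_2\|_F^2$ is not a function of $\nu_M$. Its thresholds are nevertheless almost the same.

\begin{theorem}\label{th:LE}
Under \textbf{(As1)}--\textbf{(As4)}, $d_M^{LE}$ is consistently estimable if $\gamma>1$, or if $\sqrt\kappa=o(\log M/\log\log M)$. It is not consistently estimable if $\gamma<1$ and $\kappa/\log^2M\to\infty$.
\end{theorem}

\begin{IEEEproof}
See Appendix~\ref{app:LE}.
\end{IEEEproof}

\section{Construction of the Estimators}\label{sec:upper}

We first solve the problem for moderate $\kappa$, and then reduce the general case to it by whitening. The auxiliary lemmas are proved in Appendix~\ref{app:lemmas}.

\subsection{Moderately conditioned matrices}

\begin{proposition}\label{prop:cond}
Assume \textbf{(As1)}, \textbf{(As2)} and \textbf{(As4)} with $\kappa\leq\log^2M$, and fix $\epsilon\in(0,1)$. From $N=\lceil\epsilon M\rceil$ observations of each population one can construct $\hat\nu$ such that, for analytic $f$,
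\[
\E\,W_1(\hat\nu,\nu_M)\leq\frac{C\sqrt\kappa}{\log M},\qquad
\E\Big|\int f\,d(\hat\nu-\nu_M)\Big|\leq CM^{-c/\sqrt\kappa}.
\]
\end{proposition}

\begin{IEEEproof}
For a probability measure $\mu$ put $\psi_\mu(t)=\int\log(1+t\lambda)\,d\mu(\lambda)$, and let $\beta=1+2b$.

\emph{Step 1: one log-determinant.} Suppose we have $N$ Gaussian observations with covariance $\bR$, where $\kappa^{-1}\bI\preceq\bR\preceq\beta\bI$. Let $\mu$ be the eigenvalue distribution of $\bR$, and let $e_j$ be the $j$th elementary symmetric function of its eigenvalues $\lambda_i$. Let $\bY_{(j)}$ contain the first $j$ observations, and define
\[
\hat e_0=1,\qquad \hat e_j=\frac{\det(\bY_{(j)}^H\bY_{(j)})}{j!},\qquad
\hat\psi(t)=\frac1M\log\sum_{j=0}^N\hat e_jt^j .
\]
By Lemma~\ref{lem:det} and Chebyshev's inequality, $\max_{j\leq N}|\log\hat e_j-\log e_j|\leq M^{3/4}$ outside an event of probability $CM^{-1/2}\log^8M$. We work outside this event.

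We have $e^{M\psi_\mu(t)}=\sum_{j=0}^Me_jt^j$. After normalization, these terms form the law of a sum of independent Bernoulli variables with mean $\sum_it\lambda_i/(1+t\lambda_i)$. For $0\leq t\leq t_0=\epsilon/(2\beta)$ this mean is at most $N/2$. By Markov's inequality, the terms with $j\leq N$ then carry at least half of the sum. Hence $|\hat\psi-\psi_\mu|\leq2M^{-1/4}$ on $[0,t_0]$.

Let $\hat\mu$ minimize $\sup_{[0,t_0]}|\psi_{\hat\mu}-\hat\psi|$ among probability measures on $[1/\kappa,\beta]$. Then $|\psi_{\hat\mu}-\psi_\mu|\leq4M^{-1/4}$ on $[0,t_0]$. Apply Lemma~\ref{lem:extra} to the logarithm. The degree $K$ in that lemma has order $\log M$, so $K/\sqrt\kappa\geq c$, and (\ref{eq:logapprox}) gives
\begin{equation}\label{eq:logdet}
\Big|\int\log\lambda\,d\hat\mu-\frac1M\log\det\bR\Big|\leq CM^{-c/\sqrt\kappa}.
\end{equation}

\emph{Step 2: the pair.} For $t\in[1,2]$, the sum of an observation from the first population and $\sqrt t$ times one from the second has covariance $\bR_1+t\bR_2$. Step 1 applies to this matrix, and
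\[
\frac1M\log\det(\bR_1+t\bR_2)=\psi_{\nu_M}(t)+\frac1M\log\det\bR_1 .
\]
Estimate the left side on a uniform grid of $\lceil M^{1/4}\rceil+1$ points in $[1,2]$. With probability at least $1-CM^{-1/5}$, the bound (\ref{eq:logdet}) holds at every grid point. Choose a probability measure $\hat\nu$ on $[a,b]$ and a number $\hat u$ so that $\psi_{\hat\nu}+\hat u$ fits these estimates best in the maximum norm. Since $\psi_{\hat\nu}$ and $\psi_{\nu_M}$ are $b$-Lipschitz, their difference is within $\delta=CM^{-c/\sqrt\kappa}$ of a constant on all of $[1,2]$.

If $\log M/\sqrt\kappa$ is below a large constant, both claims are trivial. Otherwise $\log(1/\delta)\geq c\log M/\sqrt\kappa$. Lemma~\ref{lem:extra} and (\ref{eq:jackson}) then bound $|\int f\,d(\hat\nu-\nu_M)|$ by $C\delta^c$ for analytic $f$. They bound it by $C/\log(1/\delta)$ uniformly over $1$-Lipschitz $f$ with $f(1)=0$. The exceptional event contributes at most $CM^{-1/5}$ to each expectation.
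\end{IEEEproof}

This proves the upper bounds in (\ref{eq:W}) and (\ref{eq:R}), since they are trivial for $\kappa>\log^2M$.

\subsection{Arbitrarily conditioned matrices}

For use in Section~\ref{sec:cluster}, we allow a fixed number $J$ of populations, with $a\bR_1\preceq\bR_j\preceq b\bR_1$, $N_j/M\to\gamma_j>0$ and $\gamma=\sum_j\gamma_j$. We write $\bR^{[m]}$ for the leading $m\times m$ block of $\bR$.

\begin{proposition}\label{prop:white}
Let $m\leq M$ satisfy $m/M\to\gamma'\in(0,\gamma)$, and choose $\epsilon>0$ with $(1-\epsilon)\gamma>\gamma'$. From the first $\lfloor(1-\epsilon)N_j\rfloor$ observations of each population one can construct a matrix $\hat\bR$ such that, with probability at least $1-e^{-cM}$,
\[
c\,\bI\preceq\tilde\bR_j:=\hat\bR^{-1/2}\bR_j^{[m]}\hat\bR^{-1/2}\preceq\bI\qquad\text{for all }j .
\]
\end{proposition}

\begin{IEEEproof}
Collect the first $m$ coordinates of these observations in a matrix $\bY$. Lemma~\ref{lem:sv} applies to $\bY^H(\bR_1^{[m]})^{-1/2}$ and gives $c\bR_1^{[m]}\preceq\bY\bY^H/M\preceq C\bR_1^{[m]}$. Take for $\hat\bR$ a sufficiently large constant multiple of $\bY\bY^H/M$.
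\end{IEEEproof}

Now truncate the unused observations to $m$ coordinates and multiply them by $\hat\bR^{-1/2}$. Given $\hat\bR$, they are Gaussian with covariances $\tilde\bR_j$. Whitening does not change generalized eigenvalues. Proposition~\ref{prop:cond}, with a constant $\kappa$, therefore estimates the generalized eigenvalue distribution $\rho$ of $(\bR_1^{[m]},\bR_2^{[m]})$. For $\gamma>1$ we may take $m=M$, which proves the first part of Theorem~\ref{th:rates}.

\begin{IEEEproof}[Proof of the upper bounds in Theorem~\ref{th:exact}]
Replacing $f$ by $f'$ changes both $\mathcal R_M(f)$ and $\omega_f/2$ by at most $\|f-f'\|_\infty$, so we may assume that $f$ is Lipschitz. Fix $0<\gamma'<\min\{\gamma,1\}$, and put $m=\lfloor\gamma'M\rfloor$ and $\theta=m/M$. We have just obtained $\hat\rho$ with $\E W_1(\hat\rho,\rho)\to0$, uniformly over the covariances.

The number $MF_{\nu_M}(x)$ is the largest dimension of a subspace on which the form $\bR_2-x\bR_1$ is nonpositive. Restriction to $m$ coordinates lowers this dimension by an amount between $0$ and $M-m$. This is Cauchy's interlacing property,
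\begin{equation}\label{eq:inter}
\theta F_\rho\leq F_{\nu_M}\leq\theta F_\rho+1-\theta .
\end{equation}
Let $\mathcal B$ be the set of probability measures $\nu$ on $[a,b]$ with $\theta F_{\hat\rho}\leq F_\nu\leq\theta F_{\hat\rho}+1-\theta$. Let $\hat d$ be the midpoint of the range of $\int f\,d\nu$ over $\mathcal B$. This range has length at most $\omega_f(1-\theta)$. Clipping $F_{\nu_M}$ pointwise to the band that defines $\mathcal B$ produces an element of $\mathcal B$. By (\ref{eq:inter}), this element lies within $W_1(\hat\rho,\rho)$ of $\nu_M$. Consequently
\[
|\hat d-d_M(f)|\leq\tfrac12\omega_f(1-\theta)+CW_1(\hat\rho,\rho).
\]
Likewise, the measure with distribution function $\theta F_{\hat\rho}+(1-\theta)/2$ on $[a,b)$ is within $(b-a)(1-\theta)/2+W_1(\hat\rho,\rho)$ of $\nu_M$. Let $M\to\infty$ and then $\gamma'\uparrow\min\{\gamma,1\}$.
\end{IEEEproof}

\section{Lower Bounds on the Risk}\label{sec:lower}

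Throughout this section $\gamma<1$. By monotonicity of the risks, we may assume $\kappa\leq M$.

We split the coordinates into slightly more than $n$ \emph{visible} ones and a \emph{hidden} remainder. The hidden part of each observation is a random linear function of the visible part, plus a weak signal. Because there are fewer observations than visible coordinates, the linear function cannot be learned and acts as noise. A signal that is simply made undetectable would need to be polynomially weak. To avoid this, we spread the signal over several scales, so that its first $\log M$ moments carry no information.

Fix integers $p,q\geq1$ such that $g=p+q$ satisfies $p/g>\gamma$. Fix also $\epsilon\in(0,1)$ and a diagonal $p\times p$ matrix $\bD$ with diagonal entries in $[a,b]$. A \emph{block} is a real symmetric $g\times g$ matrix $\bL$ with $a\bI\preceq\bL\preceq b\bI$ and $\bL^{[p]}=\bD$. Put $K=\lceil\log M\rceil$ and $s_0=256/(a\kappa)$.

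\begin{proposition}\label{prop:hide}
There is a constant $\eta\in(0,1]$ with the following property. Suppose $s_0\leq\eta/4$. Let $\pi,\pi'$ be probability laws on blocks. Let $\sigma$ be a signed measure on $[s_0,\eta]$ with total variation one and total mass $\bar\sigma$. Assume that for each $i=1,\ldots,K$ at least one of these conditions holds:
\begin{itemize}
\item[(i)] $\int s^i\,d\sigma(s)=0$;
\item[(ii)] $q=1$, both $\pi$ and $\pi'$ are carried by blocks $\diag(\bD,\lambda)$, and they give $\lambda$ the same moments up to order $i$.
\end{itemize}
Then there are two priors on the pairs allowed by \textbf{(As2)} and \textbf{(As4)} under which the laws of the data are within $C/M$ in total variation. Moreover, for every continuous $f$,
\begin{equation}\label{eq:hide}
\mathcal R_M(f)\geq\frac{1-\epsilon}{2g}\,\Big|\bar\sigma\int\tr f(\bL)\,d(\pi-\pi')\Big|-\frac{C\|f\|_\infty}{\sqrt M},
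\end{equation}
where $C$ does not depend on $f,\sigma,\pi,\pi'$.
\end{proposition}

\begin{IEEEproof}
\emph{Step 1: the priors.} Put
\[
r=\lfloor M/g\rfloor,\quad m=pr,\quad h=M-m\geq qr,\quad L=\lfloor(1-\epsilon)r\rfloor,\quad s_*=as_0 .
\]
Draw the following objects independently:
\begin{itemize}
\item a uniform orthonormal system $\mathbf v_1,\ldots,\mathbf v_L$ in $\F^r$;
\item a uniform $h\times qL$ matrix $[\bU_1,\ldots,\bU_L]$ with orthonormal columns, each $\bU_l$ having $q$ columns;
\item an $h\times m$ matrix $\bA$ such that $\sqrt M\bA$ is standard Gaussian;
\item i.i.d.\ \emph{labels} $(s_l,\bL_l)$, $l=1,\ldots,L$.
\end{itemize}
The law of a label is $\sigma^+\otimes\pi+\sigma^-\otimes\pi'$ under the first prior and $\sigma^+\otimes\pi'+\sigma^-\otimes\pi$ under the second. These laws differ by $\sigma\otimes(\pi-\pi')$.

Set $\bL_{1l}=\bI_g$, $\bL_{2l}=\bL_l$, $\bD_1=\bI_p$ and $\bD_2=\bD$, and write
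\[
\bL_{kl}=\begin{pmatrix}\bD_k&\bD_k\bB_{kl}^T\\ \bB_{kl}\bD_k&\bB_{kl}\bD_k\bB_{kl}^T+\bO_{kl}\end{pmatrix}.
\]
Here $\|\bB_{kl}\|\leq b/a$, and the Schur complement satisfies $a\bI\preceq\bO_{kl}\preceq b\bI$. An observation from population $k$ is defined as $\frac14(\mathbf x^T,\mathbf w^T)^T$. The vector $\mathbf x$ is centered Gaussian with covariance $\bD_k\otimes\bI_r$, and
\begin{align}
\mathbf w&=\bA\mathbf x+\sqrt{s_*}\,\boldsymbol\xi_0+\sum_{l=1}^L\bU_l\mathbf z_l,\nonumber\\
\mathbf z_l&=\sqrt{s_l}\,\bB_{kl}\mathbf x_l+(s_l\bO_{kl}-s_*\bI)^{1/2}\boldsymbol\xi_l,\qquad
\mathbf x_l=(\bI_p\otimes\mathbf v_l^H)\mathbf x,\label{eq:z}
\end{align}
where the $\boldsymbol\xi_l$ are independent standard Gaussian vectors. This specifies $\bR_1$ and $\bR_2$.

\emph{Step 2: spectrum and conditioning.} In population $k$, the $L$ vectors with components
\[
\mathbf x_l\quad\text{and}\quad s_l^{-1/2}\bU_l^H(\mathbf w-\bA\mathbf x)
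\]
are independent, with covariances $\bL_{kl}$. Complete $(\mathbf v_l)$ and $(\bU_l)$ to orthonormal bases. The remaining components of $\mathbf x$ and of $s_*^{-1/2}(\mathbf w-\bA\mathbf x)$ are independent of these vectors and of each other. Their covariances are $\bD_k\otimes\bI_{r-L}$ and $\bI_{h-qL}$. This change of coordinates is the same for both populations, and it turns $\bR_1$ into the identity. Hence \textbf{(As2)} holds, and
\begin{equation}\label{eq:spec}
M\,d_M(f)=\sum_{l=1}^L\tr f(\bL_l)+(r-L)\tr f(\bD)+(h-qL)f(1).
\end{equation}
Furthermore,
\[
\bR_1=\tfrac1{16}\bT\diag(\bI_m,\boldsymbol\Delta)\bT^H,\qquad
\bT=\begin{pmatrix}\bI&\mathbf 0\\ \bA&\bI\end{pmatrix},\qquad s_*\bI\preceq\boldsymbol\Delta\preceq\bI .
\]
If $\|\bA\|\leq3$, then $\|\bT^{\pm1}\|\leq4$, and \textbf{(As4)} holds because $s_*/256=1/\kappa$. We will condition both priors on this event at the end. It has probability at least $1-e^{-cM}$ and is independent of the labels.

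\emph{Step 3: reduction to one label.} Up to the factor $1/4$, the data are
\[
\bX\quad\text{and}\quad\bA\bX+\sqrt{s_*}\,\boldsymbol\Xi_0+\sum_l\bU_l\bZ_l ,
\]
where the $n$ columns of $\bX,\boldsymbol\Xi_l,\bZ_l$ are the vectors $\mathbf x,\boldsymbol\xi_l,\mathbf z_l$ of the different observations. The matrix $\bX$ is independent of all the objects drawn in Step 1. Since $m/n\to p/(g\gamma)>1$, Lemma~\ref{lem:sv} gives
\[
c_0\bI\preceq\bX^H\bX/M\preceq C\bI
\]
with probability at least $1-e^{-cM}$. Fix such an $\bX$. The rows of $\bA\bX$ are i.i.d.\ Gaussian with covariance $\bX^H\bX/M$. We may thus replace $\bA\bX$ by $\sqrt{c_0}\bG+\bG'$, with $\bG$ standard Gaussian and $\bG'$ independent of $\bG$.

Change the labels from the first law to the second, one at a time. When changing label $l$, condition on $\bG'$, on $\boldsymbol\Xi_0$, and on $(s_j,\bL_j,\mathbf v_j,\bU_j,\boldsymbol\Xi_j)$ for all $j\neq l$. It then suffices to compare the two laws of
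\[
\bG+\bS,\qquad\bS=c_0^{-1/2}\bU_l\bZ_l .
\]
Conditionally, $\mathbf v_l$ and $\bU_l$ are independent of each other and of label $l$. The vector $\mathbf v_l$ and each column of $\bU_l$ are uniform on unit spheres of subspaces of dimension at least $\epsilon r\geq cM$.

\emph{Step 4: a moment bound.} Regard matrices as real vectors, with the inner product $\langle\cdot,\cdot\rangle$ for which $\bG$ is standard. Let $\bS,\bS'$ be independent, each built from either label law. We claim that
\begin{equation}\label{eq:mom}
\|\langle\bS,\bS'\rangle\|_j\leq C_1\eta j\qquad\text{for all }j\geq1,
\end{equation}
where $\|\cdot\|_j$ is the $L^j$ norm and $C_1$ does not depend on $\eta$.

Up to a constant factor, $\langle\bS,\bS'\rangle$ is the real part of a sum of $q^2$ terms $(\mathbf u^H\mathbf u')(\boldsymbol\zeta'\boldsymbol\zeta^H)$. Here $\mathbf u,\mathbf u'$ are columns of the two copies of $\bU_l$, and $\boldsymbol\zeta,\boldsymbol\zeta'$ are rows of the two copies of $\bZ_l$. The two factors are independent. Uniformity on a sphere gives
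\[
\|\mathbf u^H\mathbf u'\|_j\leq C\min\{1,\sqrt{j/M}\}\leq C\sqrt{j/(M+j)} .
\]
Given the label, (\ref{eq:z}) shows that $\boldsymbol\zeta$ is the sum of two independent terms. The first is $\sqrt{s_l}\,\mathbf v_l^H\bE$ for a fixed matrix $\bE$ with $\|\bE\|\leq C\sqrt M$. The second has independent centered Gaussian entries of variance at most $b\eta$. Therefore, for any fixed vector $\mathbf y$,
\[
\|\boldsymbol\zeta\mathbf y\|_j\leq C\sqrt{\eta j}\,|\mathbf y|,\qquad
\big\||\boldsymbol\zeta|\big\|_j\leq C\sqrt{\eta(M+j)},
\]
where $|\cdot|$ is the Euclidean norm. Conditioning on $\boldsymbol\zeta$ yields $\|\boldsymbol\zeta'\boldsymbol\zeta^H\|_j\leq C\eta\sqrt{j(M+j)}$, and (\ref{eq:mom}) follows. We now fix $\eta=\min\{1,e^{-3}/C_1\}$.

\emph{Step 5: cancellation.} Let $\E,\E'$ denote expectation under the two label laws. Let $\ell,\ell'$ be the corresponding densities of $\bG+\bS$ relative to the law of $\bG$. The $L^2$ inner product of two such densities is the expectation of $\exp\langle\bS,\bS'\rangle$ over independent copies. Expanding the exponential, which (\ref{eq:mom}) justifies, we obtain
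\begin{equation}\label{eq:chi}
\|\ell-\ell'\|_{L^2}^2=\sum_{j\geq0}\frac1{j!}\big\|\E\,\bS^{\otimes j}-\E'\,\bS^{\otimes j}\big\|^2 .
\end{equation}
The odd terms vanish by the symmetry $\bU_l\mapsto-\bU_l$.

Let $j\leq2K$ be even. Given $\bU_l$, $\mathbf v_l$ and the label $(s,\bL)$, the matrix $\bS$ is Gaussian. Its mean is $\sqrt s$ times a linear function of $\bB_{2l}$. Its covariance is $s$ times an affine function of $\bO_{2l}$, plus a term that does not depend on the label. Each term of Wick's formula contains an even number of factors from the mean. Averaging over $\bU_l$ and $\mathbf v_l$, we get
\[
\E[\bS^{\otimes j}\mid s,\bL]=\sum_{i=0}^{j/2}s^i\,\mathcal T_i(\bL),
\]
where $\mathcal T_0$ does not depend on $\bL$. If $\bL=\diag(\bD,\lambda)$, the mean of $\bS$ is zero and $\mathcal T_i$ is a polynomial of degree at most $i$ in $\lambda$. Integrate against $\sigma\otimes(\pi-\pi')$. The term $i=0$ vanishes because $\pi-\pi'$ has zero mass, and every other term vanishes by (i) or (ii).

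Only the terms $j>2K$ remain in (\ref{eq:chi}). Since $\|\E\bS^{\otimes j}\|^2=\E\langle\bS,\bS'\rangle^j$ and $j!\geq(j/e)^j$, the bound (\ref{eq:mom}) gives
\[
\|\ell-\ell'\|_{L^2}^2\leq4\sum_{j>2K}e^{-2j}\leq M^{-4}.
\]
Each change of label thus costs at most $M^{-2}$ in total variation. Summing over the $L$ labels, and accounting for the exceptional events of $\bX$ and $\bA$, the two laws of the data are within $C/M$.

\emph{Step 6: the risk.} By (\ref{eq:spec}), the prior means $\bar d,\bar d'$ of $d_M(f)$ satisfy
\[
\bar d-\bar d'=\frac LM\,\bar\sigma\int\tr f(\bL)\,d(\pi-\pi'),
\]
and the prior standard deviations are at most $C\|f\|_\infty/\sqrt M$. For any estimator, $|\hat d-\bar d|+|\hat d-\bar d'|\geq|\bar d-\bar d'|$. Integrating this against the minimum of the two data laws shows that the two Bayes risks add up to at least
\[
(1-C/M)|\bar d-\bar d'|-C\|f\|_\infty/\sqrt M .
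\]
Since $L/M=(1-\epsilon)/g+O(1/M)$, this proves (\ref{eq:hide}).
\end{IEEEproof}

It remains to choose $\sigma$, $\pi$ and $\pi'$. Lemma~\ref{lem:sigma} supplies two measures $\sigma_1,\sigma_2$ on $[s_0,\eta]$ of total variation one, and an integer $1\leq K_0\leq C(1+K/\sqrt\kappa)$, such that
\begin{align}
\bar\sigma_1&\geq e^{-CK/\sqrt\kappa},&\int s^i\,d\sigma_1&=0\quad(1\leq i\leq K),\label{eq:s1}\\
\bar\sigma_2&\geq1/2,&\int s^i\,d\sigma_2&=0\quad(K_0<i\leq K).\label{eq:s2}
\end{align}

\begin{IEEEproof}[Proof of the lower bounds in Theorem~\ref{th:exact}]
Take $\nu,\nu'$ with $\|F_\nu-F_{\nu'}\|_\infty\leq\delta$, where $0<\delta<1-\gamma$. For large $g$, put $q=\lceil\delta g\rceil$ and $p=g-q$, so that $p/g>\gamma$. Let $\alpha_i,\alpha_i'$ be the quantiles of $\nu,\nu'$ of order $i/g$, for $i=1,\ldots,g$. Then $\alpha_i\leq\alpha'_{i+q}$ and $\alpha_i'\leq\alpha_{i+q}$ for $i\leq p$. The numbers $\rho_i=\max\{\alpha_i,\alpha_i'\}$ therefore satisfy
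\[
\alpha_i\leq\rho_i\leq\alpha_{i+q},\qquad\alpha_i'\leq\rho_i\leq\alpha'_{i+q},\qquad i=1,\ldots,p .
\]
By the Fan--Pall theorem \cite{fanpall}, the first family of inequalities suffices for the existence of a real symmetric matrix $\bL$ with spectrum $(\alpha_i)$ and leading block $\bD=\diag(\rho_1,\ldots,\rho_p)$. The second family gives $\bL'$ with spectrum $(\alpha_i')$ and the same leading block.

Apply Proposition~\ref{prop:hide} with $\sigma=\sigma_1$ and with $\pi,\pi'$ the point masses at $\bL,\bL'$. Since $\kappa/\log^2M\to\infty$, we have $\bar\sigma_1\to1$. Hence
\[
\liminf_{M\to\infty}\mathcal R_M(f)\geq\frac{1-\epsilon}{2}\Big|\frac1g\sum_{i=1}^g\big(f(\alpha_i)-f(\alpha_i')\big)\Big| .
\]
Let $\epsilon\to0$ and $g\to\infty$, take the supremum over $\nu,\nu'$, and let $\delta\uparrow1-\gamma$. This gives the bound on $\mathcal R_M(f)$. The bound on $\mathcal W_M$ follows from $f(\lambda)=\lambda$, for which $\omega_f(\delta)=(b-a)\delta$.
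\end{IEEEproof}

\begin{IEEEproof}[Proof of the lower bounds in Theorem~\ref{th:rates}]
Take $q=1$, $\epsilon=1/2$, a fixed $p$ with $p/(p+1)>\gamma$, and blocks $\diag(\bI_p,\lambda)$. Choose $\kappa_0$ large enough that $s_0\leq\eta/4$.

For (\ref{eq:R}), use $\sigma_1$ and point masses at two values of $\lambda$ where $f$ differs. Proposition~\ref{prop:hide} gives $\mathcal R_M(f)\geq cM^{-C/\sqrt\kappa}-CM^{-1/2}$. After enlarging $\kappa_0$, the second term is negligible.

For (\ref{eq:W}), let $f(\lambda)=|\lambda-1|$. By (\ref{eq:abs}) and the Hahn--Banach theorem, there are probability measures $\pi,\pi'$ on $[a,b]$ with equal moments up to order $K_0$ and $\int f\,d(\pi-\pi')\geq c/K_0$. With $\sigma=\sigma_2$, condition (ii) holds for $i\leq K_0$ and condition (i) for $K_0<i\leq K$. Thus $\mathcal W_M\geq\mathcal R_M(f)\geq c/K_0-CM^{-1/2}$, which proves the claim.
\end{IEEEproof}

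\section{Application to the Clustering of SCMs}\label{sec:cluster}

Consider a fixed number $J\geq2$ of independent Gaussian data sets, with $N_j/M\to\gamma_j>0$. Now $n=\sum_jN_j$ and $\gamma=\sum_j\gamma_j$. The task is to recover the partition in which $i$ and $j$ are grouped together when $\bR_i=\bR_j$. No bound on the conditioning is imposed.

For $\theta\geq0$, let $\iota_\theta(\bR,\bR')$ be the larger of two counts: the number of eigenvalues of $\bR^{-1}\bR'$ above $1+\theta$, and the number below $(1+\theta)^{-1}$. In particular, $\iota_0$ is the larger of the positive and negative inertia indices of $\bR'-\bR$.

\begin{theorem}\label{th:cluster}
The following statements hold.
\begin{enumerate}
\item Fix $\theta>0$ and $\iota>(1-\gamma)_+$. Suppose that $a\bR_1\preceq\bR_j\preceq b\bR_1$ for all $j$, and that $\iota_\theta(\bR_i,\bR_j)\geq\iota M$ whenever $\bR_i\neq\bR_j$. Then there is a procedure that recovers the partition with probability tending to one, uniformly over the covariances.
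\item Let $M$ be arbitrary and $0<\iota_0(\bR,\bR')\leq M-n$. For any procedure and any $\epsilon>0$, there are an invertible $\bT$ and an assignment of $\bT\bR\bT^H$ and $\bT\bR'\bT^H$ to the data sets for which the probability of success is at most $2^{1-J}+\epsilon$.
\end{enumerate}
\end{theorem}

The value $2^{1-J}$ is the success probability of a blind guess among the partitions into at most two classes.

\begin{IEEEproof}
For the first part, choose $\gamma'>0$ with $1-\iota<\gamma'<\min\{\gamma,1\}$. Apply Proposition~\ref{prop:white} with $m=\lfloor\gamma'M\rfloor$. If $\bR_i\neq\bR_j$, interlacing leaves at least $\iota M-(M-m)\geq cM$ eigenvalues of $\tilde\bR_i^{-1}\tilde\bR_j$ outside $[(1+\theta)^{-1},1+\theta]$. Since $\tilde\bR_i\succeq c\bI$, we get $m^{-1}\|\tilde\bR_i-\tilde\bR_j\|_F^2\geq c$. If $\bR_i=\bR_j$, this quantity is zero.

Form two independent SCMs $\hat\bSi_j,\hat\bSi_j'$ from the unused whitened observations of each data set. In the spirit of \cite{lichen}, put
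\[
\hat d(i,j)=\frac1m\tr\big[(\hat\bSi_i-\hat\bSi_j)(\hat\bSi_i'-\hat\bSi_j')\big].
\]
By Lemma~\ref{lem:batch}, this is conditionally unbiased for $m^{-1}\|\tilde\bR_i-\tilde\bR_j\|_F^2$, with standard deviation $O(M^{-1/2})$. Group $i$ with $j$ when $\hat d(i,j)\leq M^{-1/4}$. All these decisions are correct with probability tending to one.

For the second part, diagonalize the form $\bR'-\bR$ and pair positive with negative directions. This shows that the form vanishes on a subspace of dimension $M-\iota_0\geq n$. After a common change of basis we may therefore assume $\bR^{[n]}=\bR'^{[n]}$. Let
\[
\bT=\begin{pmatrix}\bI_n&\mathbf 0\\ \bA&s\bI\end{pmatrix},
\]
with $\bA$ standard Gaussian and $s>0$. The transformed data have the form $(\bX,\bA\bX+s\bZ)$. Here $\bX$ is $n\times n$ and almost surely invertible, and its law does not depend on the assignment. Given $(\bX,\bZ)$, the matrix $\bA\bX$ has a density. By continuity of translations in $L^1$ and dominated convergence, the law of the data tends in total variation to that of $(\bX,\bA\bX)$ as $s\to0$. This limit is the same for all assignments. Averaged over $\bA$ and over the $2^{J-1}$ partitions, the success probability is thus at most $2^{1-J}+\epsilon$ for small $s$. Some value of $\bA$ and some partition do no better than this average.
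\end{IEEEproof}

What decides whether clustering is possible is therefore the number of generalized eigenvalues on one side of $1$. For example, let $M$ be even and let half of them equal $b$ and the other half $1/b$. However large $b$ is, no method beats guessing in the worst case when $n\leq M/2$. For every $\gamma>1/2$, the whitened Euclidean distance $\hat d(i,j)$ succeeds.

\section{Conclusion}

Affine-invariant distances between covariance matrices can be estimated consistently if and only if the pooled sample size asymptotically reaches the dimension or the condition number is $o(\log^2M)$. When the pooled sample is smaller and $\kappa\gg\log^2M$, the best estimator is limited exactly by eigenvalue interlacing. In the minimax sense, no pseudoinverse, diagonal loading or shrinkage then improves on discarding coordinates. For arbitrarily conditioned matrices, the same mechanism sets the threshold for clustering.

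Some questions remain open. We have not determined the sharp constants in (\ref{eq:W}) and (\ref{eq:R}), nor the limiting risk when $\kappa$ is proportional to $\log^2M$. For the log-Euclidean distance, the boundary case $\gamma=1$ and a window of relative width $(\log\log M)^2$ in $\kappa$ are unresolved. The upper bounds are proved for Gaussian data only, and we have not studied the finite-sample behavior of the estimators numerically.

\appendices

\section{Auxiliary Lemmas}\label{app:lemmas}

Let $E_K(f)$ be the error of best uniform approximation of $f$, on the interval under consideration, by polynomials of degree at most $K$. We use the following classical results of Jackson and Bernstein \cite{devore}. On $[a,b]$ and for $K\geq1$,
\begin{gather}
E_K(f)\leq C/K\ \ \text{($1$-Lipschitz $f$)},\qquad E_K(f)\leq Ce^{-cK}\ \ \text{(analytic $f$)},\label{eq:jackson}\\
E_K(|\lambda-1|)\geq c/K.\label{eq:abs}
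\end{gather}
A polynomial $P$ of degree at most $K$ satisfies
\begin{equation}\label{eq:bern}
|P(z)|\leq\big(|z|+|z^2-1|^{1/2}\big)^K\max_{[-1,1]}|P|,\qquad z\in\mathbb C .
\end{equation}
Finally, on any interval $[\tau\beta,\beta]$ with $0<\tau<1$,
\begin{equation}\label{eq:logapprox}
E_K(\log)\leq\frac{2e^{-2K\sqrt\tau}}{K\sqrt\tau}.
\end{equation}
To see this, truncate $\log(1+x^2-2x\cos\phi)=-2\sum_{k\geq1}x^k\cos(k\phi)/k$ with $x=(1-\sqrt\tau)/(1+\sqrt\tau)$. Then use $x\leq e^{-2\sqrt\tau}$ and $1-x\geq\sqrt\tau$.

\begin{lemma}\label{lem:sv}
Let $\bX$ be a centered $m\times n$ Gaussian matrix with $m\geq(1+\epsilon)n$, whose entries have joint covariance between $a\bI$ and $b\bI$. Then $cm\bI\preceq\bX^H\bX\preceq Cm\bI$ with probability at least $1-2e^{-m}$.
\end{lemma}

\begin{IEEEproof}
For a unit vector $\mathbf y$, the vector $\bX\mathbf y$ is Gaussian with covariance between $a\bI$ and $b\bI$. A union bound over a $1/2$-net gives $\|\bX\|\leq C_0\sqrt m$ outside an event of probability $e^{-m}$. Let $k$ be the real dimension of $\F$. Bounding the density gives $\mathbb P(|\bX\mathbf y|\leq t\sqrt m)\leq(Ct)^{km}$. The unit sphere has a $t/(2C_0)$-net with at most $(C/t)^{kn}$ points. For a small constant $t$, the product of these two bounds is at most $e^{-m}$. Outside the two events, $|\bX\mathbf y|\geq t\sqrt m/2$ for all unit $\mathbf y$.
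\end{IEEEproof}

\begin{lemma}\label{lem:det}
In Step 1 of the proof of Proposition~\ref{prop:cond}, we have $\E(\log\hat e_j-\log e_j)^2\leq C\log^8M$ for $1\leq j\leq N$.
\end{lemma}

\begin{IEEEproof}
Write $\bY_{(j)}=\bR^{1/2}\bG$ and $\bG=\bW(\bG^H\bG)^{1/2}$. The matrix $\bW$ is uniform among $M\times j$ matrices with orthonormal columns. Then
\[
\log\hat e_j=\log\frac{\det\bG^H\bG}{j!}+\varphi(\bW),\qquad\varphi(\bW)=\log\det\bW^H\bR\bW .
\]
By Gram--Schmidt, $\det\bG^H\bG$ is a product of independent squared norms of standard Gaussian vectors in $\F^i$, for $M-j<i\leq M$. The logarithm of the $i$th factor has mean $\log i+O(1/i)$ and variance $O(1/i)$. The first term is therefore within $C\log M$ of $\log\binom Mj$ in $L^2$.

To handle $\varphi$, assume without loss of generality that $\bR$ is diagonal. The Cauchy--Binet formula and invariance under row permutations give $\E e^{\varphi}=e_j/\binom Mj$. The gradient $2\bR\bW(\bW^H\bR\bW)^{-1}$ of $\varphi$ has Frobenius norm at most $2\beta\kappa\sqrt M$. Haar measure on $SO(M)$ and on $U(M)$ satisfies a logarithmic Sobolev inequality with constant $C/M$ \cite[Ch.~5]{meckes}. Herbst's argument then gives $\operatorname{var}\varphi\leq C\kappa^2$ and $0\leq\log\E e^\varphi-\E\varphi\leq C\kappa^2$. The claim follows from $\kappa\leq\log^2M$.
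\end{IEEEproof}

\begin{lemma}\label{lem:extra}
Let $\mu,\mu'$ be probability measures on $[\alpha,\beta]\subset[0,\infty)$, and let $I\subset[0,\infty)$ be a compact interval of positive length. Suppose that $|\psi_\mu-\psi_{\mu'}-u|\leq\delta<1$ on $I$ for some constant $u$. Then, for every continuous $f$ on $[\alpha,\beta]$,
\[
\Big|\int f\,d(\mu-\mu')\Big|\leq2E_K(f)+C\|f\|_\infty\delta^c,\qquad K=\lfloor c\log(1/\delta)\rfloor .
\]
The constants depend only on $I$, on $\beta$, and on a lower bound for $\beta-\alpha$.
\end{lemma}

\begin{IEEEproof}
The function $\psi_\mu-\psi_{\mu'}-u$ is holomorphic and bounded by $C$ on the rectangle
\[
-1/(2\beta)<\operatorname{Re}z<1+\max I,\qquad|\operatorname{Im}z|<1 .
\]
The two-constants theorem \cite[Sec.~4.3]{ransford} bounds it by $C\delta^\vartheta$ on a fixed small disc around $0$. Here $\vartheta>0$ is a lower bound on that disc for the harmonic measure of the slit $I$. The $k$th Taylor coefficient at $0$ is $(-1)^{k-1}k^{-1}\int\lambda^kd(\mu-\mu')$ for $k\geq1$. Cauchy's estimate gives $|\int\lambda^kd(\mu-\mu')|\leq C^k\delta^\vartheta$.

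The best approximation $P$ of degree $K$ is bounded by $2\|f\|_\infty$ on $[\alpha,\beta]$. By (\ref{eq:bern}) and Cauchy's estimate on the unit circle, its coefficients are at most $2C^K\|f\|_\infty$. Hence $|\int P\,d(\mu-\mu')|\leq C^{K+1}\|f\|_\infty\delta^\vartheta$. Choose $c\leq\vartheta/2$ small enough that $C^K\leq\delta^{-\vartheta/2}$.
\end{IEEEproof}

\begin{lemma}\label{lem:sigma}
If $s_0\leq\eta/4$, there exist measures $\sigma_1,\sigma_2$ as in (\ref{eq:s1}) and (\ref{eq:s2}).
\end{lemma}

\begin{IEEEproof}
Rescale $[s_0,\eta]$ to $[\tau,1]$, where $\tau=s_0/\eta\leq\min\{1/4,C/\kappa\}$. By (\ref{eq:bern}), every polynomial $P$ of degree at most $K$ satisfies
\begin{equation}\label{eq:edge}
\max_{|z|\leq e\tau}|P(z)|\leq e^{C_2K\sqrt\tau}\max_{[\tau,1]}|P| .
\end{equation}
Consider measures of total variation one that annihilate a given family of monomials. By the Hahn--Banach theorem, their largest total mass equals the uniform distance from the constant $1$ to the span of that family.

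If $P$ is in the span of $s,\ldots,s^K$, apply (\ref{eq:edge}) to $1-P$ at $z=0$. This gives $\max_{[\tau,1]}|1-P|\geq e^{-C_2K\sqrt\tau}$ and yields $\sigma_1$.

For $\sigma_2$ we use the decay of incomplete polynomials near the origin \cite{lorentz}. Put $K_0=\lceil C_2K\sqrt\tau\rceil+1$. Suppose that $P$ is in the span of the $s^i$ with $K_0<i\leq K$, and that $|1-P|<1/2$ on $[\tau,1]$. The Schwarz lemma on the disc $|z|\leq e\tau$ and (\ref{eq:edge}) give
\[
|P(\tau)|\leq\tfrac32e^{C_2K\sqrt\tau-K_0-1}<\tfrac12 ,
\]
a contradiction. The distance is therefore at least $1/2$.
\end{IEEEproof}

\begin{lemma}\label{lem:batch}
Let $\mathcal T$ be a real $k$-linear form on $M\times M$ Hermitian matrices, with $k\leq K$ and $|\mathcal T(\bA_1,\ldots,\bA_k)|\leq\prod_i\|\bA_i\|$. Let $\hat\bSi_i$ be independent SCMs of Gaussian samples with covariances $\bSi_i\preceq b\bI$. Suppose each uses $N$ observations, where $\epsilon M/K\leq N\leq M$. Then $\mathcal T(\hat\bSi_1,\ldots,\hat\bSi_k)$ is unbiased for $\mathcal T(\bSi_1,\ldots,\bSi_k)$, and its standard deviation is at most $(CK)^{K+1}M^{-1/2}$.
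\end{lemma}

\begin{IEEEproof}
Unbiasedness follows from independence and multilinearity. Write $\hat\bSi_i=\bSi_i^{1/2}\bG_i\bG_i^H\bSi_i^{1/2}/N$. The gradient of the statistic with respect to $\bG_i$ has Frobenius norm at most $2bN^{-1}\|\bG_i\|\prod_{j\neq i}\|\hat\bSi_j\|$. We have $\E\|\bG_i\|^2\leq CM$ and $\E\|\hat\bSi_j\|^2\leq(CK)^2$. The Gaussian Poincar\'e inequality bounds the variance by $(CK)^{2K+1}/M$.
\end{IEEEproof}

\section{Derivation of the Thresholds for the Log-Euclidean Distance}\label{app:LE}

We use the inequalities
\begin{equation}\label{eq:sandwich}
d_M(\log)^2\leq d_M^{LE}\leq d_M(\log^2).
\end{equation}
The first is Cauchy--Schwarz applied to $\tr(\log\bR_2-\log\bR_1)$. The second is the exponential metric increasing property \cite[Sec.~6.1]{bhatia}. In particular $d_M^{LE}$ is bounded by a known constant, and we clip all estimators to the corresponding range.

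\emph{Case $\gamma>1$.} Apply Proposition~\ref{prop:white} with $m=M$, and condition on a matrix $\hat\bR$ for which its conclusion holds. Then $\bE_k=\bI-\tilde\bR_k$ has norm at most $1-c$. For $t>0$ put $\bB_t=\hat\bR^{1/2}(\hat\bR+t\bI)^{-1}$ and $\boldsymbol\Phi_t=\hat\bR(\hat\bR+t\bI)^{-1}$, and define
\[
\bT_j(\bA_1,\ldots,\bA_j)=\int_0^\infty\bB_t\bA_1\boldsymbol\Phi_t\bA_2\cdots\boldsymbol\Phi_t\bA_j\bB_t\,dt .
\]
Since $\|\boldsymbol\Phi_t\|\leq1$ and $\int_0^\infty\bB_t^2dt=\bI$, Cauchy--Schwarz gives $\|\bT_j\|\leq\prod_i\|\bA_i\|$, whatever the conditioning of $\hat\bR$. The Neumann series for the resolvent of $\bR_k=\hat\bR-\hat\bR^{1/2}\bE_k\hat\bR^{1/2}$ yields
\[
\log\hat\bR-\log\bR_k=\int_0^\infty\big[(\bR_k+t\bI)^{-1}-(\hat\bR+t\bI)^{-1}\big]dt=\sum_{j\geq1}\bT_j(\bE_k,\ldots,\bE_k).
\]
Truncate this series at a fixed order $K$. Up to an error $C(1-c)^K$, the distance $d_M^{LE}$ becomes a constant plus a finite sum of known multilinear forms of norm at most one, evaluated at $\tilde\bR_1$ and $\tilde\bR_2$. Lemma~\ref{lem:batch}, applied to batches of the unused whitened observations, estimates this sum with vanishing error. The limit superior of the minimax risk is thus at most $C(1-c)^K$ for every $K$, so it is zero.

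\emph{Case $\sqrt\kappa=o(\log M/\log\log M)$.} Let $K=\lfloor\log M/(8\log\log M)\rfloor$. By (\ref{eq:logapprox}), some polynomial $P$ of degree $K$ approximates the logarithm on $[a/\kappa,b]$ with error $o(1)$. By (\ref{eq:bern}), its coefficients have absolute sum at most $C^K\log(2\kappa)=M^{o(1)}$. Hence
\[
d_M^{LE}=M^{-1}\tr\big[(P(\bR_1)-P(\bR_2))^2\big]+o(1).
\]
The trace is a combination, with total weight $M^{o(1)}$, of normalized traces of products of at most $2K$ factors $\bR_1,\bR_2$. Split each sample into $2K$ batches. Lemma~\ref{lem:batch} estimates this combination with error at most $(CK)^{2K+1}M^{-1/2+o(1)}\leq M^{-1/4+o(1)}$.

\emph{Case $\gamma<1$ and $\kappa/\log^2M\to\infty$.} As before, assume $\kappa\leq M$. Use the priors of Proposition~\ref{prop:hide} with $q=1$, $\bD=\bI_p$ and $\sigma=\sigma_1$, taking $\pi,\pi'$ to be the point masses at $\bI_g$ and $\diag(\bI_p,b)$. Since $\bar\sigma_1\to1$, the mass of $\sigma_1^-$ tends to zero. By (\ref{eq:spec}), $d_M(\log^2)\to0$ in probability under the first prior, whereas $d_M(\log)\to(1-\epsilon)g^{-1}\log b>0$ under the second. In view of (\ref{eq:sandwich}), a consistent estimator of $d_M^{LE}$ would distinguish two laws whose total variation distance tends to zero. This is impossible, and Theorem~\ref{th:LE} is proved.

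\end{document}
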